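\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{theorem}{\sl Theorem}[section]
\newtheorem{proposition}[theorem]{\sl Proposition}
\newtheorem{lemma}[theorem]{\sl Lemma}
\newtheorem{corollary}[theorem]{\sl Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\sl Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\sst}{{\rm ss}}\newcommand{\us}{{\rm us}}
\newcommand{\invq}{/\!\!/}
\newcommand{\GL}{{\rm GL}}\newcommand{\SL}{{\rm SL}}\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Sym}{{\rm Sym}}\newcommand{\Hom}{{\rm Hom}}
\title{Quotients of affine spaces over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

A smooth projective toric variety is smooth over $\Z$, it is rational, and its
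integral Chow ring is torsion-free and has an explicit presentation. The question
behind this article is how much of this survives when the torus in its quotient
construction is replaced by an arbitrary reductive group.

Ellingsrud and Str\o mme \cite{es} and, in greater generality, Halic \cite{ha}
computed the Chow rings of such quotients with rational coefficients. Halic also
spread the quotients out over $\Z$, and obtained results valid outside an
unspecified finite set of primes. Two kinds of primes obstruct an integral
theory. At the torsion primes of the group, characteristic classes are no longer
described by Weyl invariants. At the primes of bad reduction, new unipotent or
infinitesimal stabilizers may appear. We prove that every prime of either kind
divides the order of a stabilizer in characteristic zero. For a free action,
therefore, there are no such primes at all.

Throughout, $G$ is a connected complex reductive group, $V$ is a $G$-module with
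$\C[V]^G=\C$, and $\chi$ is a character whose semi-stable locus $V^\sst$ is
non-empty and consists of properly stable points. We write
$$
\cX=[V^\sst/G],\qquad X=V\invq_\chi G,\qquad
N={\rm lcm}\,\{\,|G_x|\;;\;x\in V^\sst\}.
$$
The first result says that the stabilizers are forced by the group, whatever
the representation.\smallskip

\noindent{\sl Theorem}\quad{\it Every torsion prime of $G$ divides $N$.}
\smallskip

\noindent For instance, $30$ divides $N$ as soon as $G$ has a factor of type
$E_8$. The second result concerns reduction modulo $p$. It holds for every
integral structure on $V$, and for small primes as well.\smallskip

\noindent{\sl Theorem}\quad{\it Let $V_\Z$ be any lattice in $V$ on which the
split form of $G$ over $\Z$ acts, and let $k$ be any algebraically closed field.
Then all semi-stable points of $V_k$ are properly stable, and the primes dividing
the orders of their stabilizer group schemes are exactly those dividing $N$.}
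\smallskip

We then show that the formula of Ellingsrud, Str\o mme and Halic holds over
$\Z[1/N]$, that the ring it describes is torsion-free, and that it is the
cohomology ring (theorem \ref{thm:chow}). For free actions these results combine
into a structure theorem.\smallskip

\noindent{\sl Theorem}\quad{\it Assume that $G$ acts freely on $V^\sst$. Then
the derived group of $G$ is a product of groups $\SL_m$ and $\Sp_{2m}$. For every
lattice, the quotient $X_\Z$ is smooth and projective over $\Z$. For every field
$k$, the variety $X_k$ is stably rational, its integral Chow motive is a sum of
Tate motives, and
$$
A^*(X_k)\cong H^*(X,\Z)\cong S^W\big/\wp(J).
$$
This ring is generated by Chern classes of bundles induced by representations of
$G$.}\smallskip

\noindent Here $S$ is the symmetric algebra of the character lattice, $\wp$ is the
top Demazure operator, and $J$ is the ideal of the classes of the unstable
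subspaces. The last sentence is the integral form of the expectation stated in
\cite[section 6]{es}, which was confirmed rationally in \cite{ha}.

Integral results were available for groups known in advance to be special,
notably for quiver moduli \cite{kw}; see also \cite{eg}. Good reduction is clear
for toric and quiver moduli, where the stabilizers can be written down. To our
knowledge, neither the restriction on $G$ nor good reduction for a general
representation was known. Several of the tools come from elsewhere. Section
\ref{sct:tors} tests the quotient against the torsors attached to finite abelian
subgroups, which were used to study splitting fields in \cite{ry,gr,ors}, and
applies a valuative criterion in the spirit of \cite{bv}. The covers in section
\ref{sct:stab} are those of Kresch and Vistoli \cite{kv}. The use of the diagonal
in section \ref{sct:chow} is due to Ellingsrud and Str\o mme \cite{es2}.

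We show at the end that all the groups $\SL_m$ and $\Sp_{2m}$ do occur, and that
Halic's vanishing theorem for nef line bundles does not extend to all primes. Two
parts of the toric picture are not reached here. We prove only stable rationality,
whereas fine quiver moduli are rational \cite{sch}, and we do not construct cell
decompositions or exceptional collections.


\section{Stability for linear actions, and covers of the quotients}\label{sct:stab}

We fix a maximal torus and a Borel subgroup $T\subset B\subset G$, with Weyl group
$W$, and put $n=\dim X$. The group $G$ acts properly on $V^\sst$, and $\cX$ is a
smooth proper Deligne--Mumford stack with projective coarse space $X$. For a
one-parameter subgroup $\lambda$ of $T$, let $E(\lambda)\subset V$ be the sum of
the weight spaces on which $\lambda$ has weight $\geq0$. It is stable under the
parabolic subgroup $P(\lambda)$. We use the following standard facts.

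\begin{lemma}\label{lm:hm}
{\rm (i)} Over any algebraically closed field, the unstable locus $V^\us$ is the
union of the sets $G\cdot E(\lambda)$ with $\langle\chi,\lambda\rangle<0$. If
some semi-stable point is not properly stable, then some semi-stable point is
fixed by a non-trivial one-parameter subgroup of $T$.

\noindent{\rm (ii)} Over $\C$ there are finitely many $\lambda_i$, with
$\langle\chi,\lambda_i\rangle<0$ and $P(\lambda_i)\supset B$, and
$P(\lambda_i)$-stable open subsets $E_i^\circ\subset E(\lambda_i)$, such that
$\coprod_iG\times^{P(\lambda_i)}E_i^\circ\to V^\us$ is bijective.
\end{lemma}

Part (i) is the Hilbert--Mumford criterion \cite[proposition 2.5]{ki},
\cite[section 1]{ha}. Part (ii) is the Kempf--Hesselink stratification; see
\cite{ho} for the affine setting.

\begin{lemma}\label{lm:cover}
For each prime $\ell\nmid N$ there is a smooth projective scheme $Z$ of pure
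dimension $n$, and a morphism $f:Z\to\cX$ with $f_*[Z]=\delta[\cX]$ and
$\ell\nmid\delta$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the bundle on $\cX$ induced by a faithful representation of
$G$. Choose $m>n$, put $\mathcal P=\PP(\cO^{\oplus m}\oplus\mathcal E^{\oplus m})$,
and let $e$ be its relative dimension over $\cX$. For $x\in V^\sst$ and
$1\neq g\in G_x$, every eigenspace of $g$ on the fibre of
$\cO^{\oplus m}\oplus\mathcal E^{\oplus m}$ has codimension at least $m$. So the
points of $\mathcal P$ with non-trivial automorphisms form a closed subset of
dimension at most $n+e-m<e$.

Let $L_\chi$ be the line bundle defined by $\chi$. For $b\gg0$, the bundle
$(\cO(1)\otimes L_\chi^b)^N$ descends to an ample bundle on the coarse space of
$\mathcal P$. Its $c$-th power is very ample for all large $c$, and we take $c$
prime to $\ell$. The intersection $Z$ of $e$ general members of this linear system
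misses the points with automorphisms. It is thus a smooth projective scheme
contained in $\mathcal P$, and $f_*[Z]=(Nc)^e[\cX]$.
\end{proof}

\begin{corollary}\label{cor:val}
Let $O\supset\C$ be a valuation ring with algebraically closed fraction field $F$.
For every $x\in V^\sst(F)$ there is $g\in G(F)$ with $gx\in V^\sst(O)$.
\end{corollary}

\begin{proof}
The map $f$ is proper and surjective. So the point of $\cX(F)$ defined by $x$
lifts to $Z(F)=Z(O)$, and hence extends to $\cX(O)$. The corresponding $G$-torsor
over $O$ is trivial, since $O$ is strictly henselian.
\end{proof}


\section{The stabilizers and the torsion primes}\label{sct:tors}

Let $S$ be the symmetric algebra over $\Z$ of the character group of $T$, and let
$\nu=\dim G/B$. The top Demazure operator
$$
\wp:S\longrightarrow S^W,\qquad
\wp(u)=\frac{\sum_{w\in W}\det(w)\,w(u)}{\prod_{\alpha>0}\alpha},
$$
is $S^W$-linear and lowers degrees by $\nu$. The {\em torsion index} $t(G)>0$ is
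defined by $\wp(S^\nu)=t(G)\Z$, and its prime divisors are the {\em torsion
primes} of $G$. A subgroup of $G$ is {\em toral} if it lies in a torus. We need two
classical results.
\begin{itemize}
\item[--] If $p$ is a torsion prime, then $G$ contains a finite abelian
$p$-subgroup which is not toral (Borel, Demazure, Steinberg
\cite{bo,de,st}; see also \cite[section 2]{ors}).
\item[--] One has $t(G)=1$ if and only if the derived group of $G$ is a product
of groups $\SL_m$ and $\Sp_{2m}$. The split form of $G$ over any field is then
{\em special}: all its torsors are Zariski locally trivial \cite{gro}.
\end{itemize}

\begin{theorem}\label{thm:tors}
Every finite abelian subgroup $A\subset G$ has a toral subgroup $A_0$ such that
$A/A_0$ is a quotient of a subgroup of the stabilizer of a semi-stable point.
\end{theorem}

\begin{proof}
Suppose that $A$ has $r$ generators, and put
$K=\C(\!(t_1)\!)\cdots(\!(t_r)\!)$. This field is henselian for its valuation of
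rank $r$, and $\Gamma={\rm Gal}(\bar K/K)\cong\widehat\Z^r$. Let $O$ be the
valuation ring of $\bar K$. It is preserved by $\Gamma$, its residue field is
$\C$, and $\Gamma$ acts trivially on this residue field. We denote by a bar the
reduction of $O$-valued points. Choose a continuous surjection
$\varphi:\Gamma\to A$.

\smallskip\noindent{\sl Step 1.}
By Hilbert's theorem 90, the vectors $x\in V(\bar K)$ with
$$
\sigma(x)=\varphi(\sigma)\,x,\qquad\forall\,\sigma\in\Gamma,
$$
form a $K$-structure on $V(\bar K)$. They are Zariski dense, so one of them, $x$,
is semi-stable. By corollary \ref{cor:val} there is $g\in G(\bar K)$ such that
$y=gx\in V^\sst(O)$. Put
$$
c_\sigma=\sigma(g)\,\varphi(\sigma)\,g^{-1}.
$$
Then $\sigma(y)=c_\sigma y$ and, as $A$ is abelian,
$c_{\sigma\tau}=\sigma(c_\tau)\,c_\sigma$. Both $y$ and $\sigma(y)$ belong to
$V^\sst(O)$ and the action on $V^\sst$ is proper, so $c_\sigma\in G(O)$.

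On reducing, we find that $\bar c_\sigma\bar y=\bar y$ and
$\bar c_{\sigma\tau}=\bar c_\tau\bar c_\sigma$. Since $\Gamma$ is abelian,
$\bar c$ is a homomorphism $\Gamma\to G_{\bar y}$. Let $\Gamma_0$ be its kernel
and $A_0=\varphi(\Gamma_0)$. Then $A/A_0$ is a quotient of
$\Gamma/\Gamma_0\subset G_{\bar y}$. It remains to see that $A_0$ is toral.

\smallskip\noindent{\sl Step 2.}
We find $h\in G(O)$ with $\sigma(h)=c_\sigma h$ for all $\sigma\in\Gamma_0$. Embed
$G$ in some $\GL_m$. The cocycle $c|_{\Gamma_0}$ factors through a finite quotient
$\Delta$ of $\Gamma_0$, and we consider the matrix
$$
u=\frac1{|\Delta|}\sum_{\tau\in\Delta}c_\tau^{-1}.
$$
It reduces to the identity, so $u\in\GL_m(O)$. The relation
$\sigma(c_\tau^{-1})=c_\sigma c_{\sigma\tau}^{-1}$ gives $\sigma(u)=c_\sigma u$.
Hence the coset $Gu$ is a point of $G\backslash\GL_m$ with values in
$O_0=O^{\Gamma_0}$. The ring $O_0$ is henselian with residue field $\C$, and
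$\GL_m\to G\backslash\GL_m$ is smooth, so this point lifts to some
$u_0\in\GL_m(O_0)$. The element $h=uu_0^{-1}$ has the required property.

\smallskip\noindent{\sl Step 3.}
For $\sigma\in\Gamma_0$ we now have $\sigma(g^{-1}h)=\varphi(\sigma)\,g^{-1}h$.
So the point $z=g^{-1}hB$ of $(G/B)(\bar K)=(G/B)(O)$ satisfies
$\sigma(z)=\varphi(\sigma)z$, and its reduction $\bar z$ is fixed by $A_0$. Thus
$A_0$ is a finite subgroup of a Borel subgroup, and is therefore toral.
\end{proof}

\begin{corollary}\label{cor:tors}
The torsion index $t(G)$ is invertible in $\Z[1/N]$. If $G$ acts freely on
$V^\sst$, then $G$ is special.
\end{corollary}

\begin{proof}
Given a torsion prime $p$, apply the theorem to a non-toral abelian $p$-subgroup
$A$. Then $A/A_0$ is a non-trivial $p$-group, so $p$ divides $N$.
\end{proof}

\begin{remark}\label{rmk:so}
Groups with torsion do occur when $N>1$. The variety of complete flags in $\C^m$
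is the free quotient of $\bigoplus_{j<m}\Hom(\C^j,\C^{j+1})$ by
$\prod_{j<m}\GL_j$. So its quotients by subgroups of $\GL_m$ are quotients of an
affine space. For ${\rm SO}_m$, the semi-stable flags are those whose members are
all non-degenerate. They form one orbit, whose stabilizer is the diagonal
subgroup $(\Z/2)^{m-1}$.
\end{remark}


\section{Reduction of the quotients modulo a prime}\label{sct:red}

Let $T_\Z\subset B_\Z\subset G_\Z$ be the split forms over $\Z$, and let $V_\Z$
be a $G_\Z$-module, free over $\Z$, with $V_\Z\otimes\C=V$. By Seshadri's theory
\cite{se} (see \cite[section 6]{ha}), there is an open subscheme $V_\Z^\sst$ of
the affine space $V_\Z$ whose geometric fibres are the semi-stable loci
$V_k^\sst$. It surjects onto the projective $\Z$-scheme
$$
X_\Z={\rm Proj}\bigoplus_{j\geq0}\Z[V_\Z]^{G_\Z}_{\chi^j}.
$$
In particular every $V_k^\sst$ is non-empty. In characteristic zero nothing
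depends on the algebraically closed field. So in the proofs of this section $k$
is algebraically closed of characteristic $p>0$, $R$ is its ring of Witt
vectors, and $K$ is the fraction field of $R$.

\begin{lemma}\label{lm:proper}
Every point of $V_k^\sst$ is properly stable. The stack
$\cX_\Z=[V_\Z^\sst/G_\Z]$ is smooth and proper over $\Z$, with coarse space
$X_\Z$.
\end{lemma}

\begin{proof}
If the first claim fails, lemma \ref{lm:hm} gives $x\in V_k^\sst$ fixed by a
non-trivial one-parameter subgroup $\lambda$ of $T$. The module $V_\Z^\lambda$ is
a sum of weight spaces, so $x$ lifts to $V_R^\lambda$. The lift lies in
$V_\Z^\sst$, which is open. Its generic point is then a semi-stable point in
characteristic zero with an infinite stabilizer, a contradiction.

Hence $\cX_\Z$ has quasi-finite diagonal. The map $\cX_\Z\to X_\Z$ is an adequate
moduli space in the sense of \cite{al}, and so it is universally closed. For a
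stack with quasi-finite and separated diagonal, such a map is separated and is a
coarse moduli space \cite[theorem 8.3.2]{al}.
\end{proof}

Stabilizers such as $\alpha_p$ or $\Z/p$ cannot be excluded by lifting them to
characteristic zero. We detect them instead through the denominators of
intersection numbers. The order of a finite group scheme is, as usual, the
dimension of its coordinate ring.

\begin{proposition}\label{prop:deg}
For every $x\in V_k^\sst$, the order of the stabilizer group scheme
$B_x\subset B_k$ is invertible in $\Z[1/N]$.
\end{proposition}

\begin{proof}
Put $d=\dim V-\dim B$. For $F=K,\bar K$ or $k$, consider the equivariant Chow
group
$$
D_F=A^d_T(V_F^\sst)=A^d_B(V_F^\sst).
$$
It is a quotient of $A^d_T(V_F)=S^d$.

\smallskip\noindent{\sl Step 1: the groups $D_F$ have rank one.}
Let $F$ be algebraically closed. The stack $\cY_F=[V_F^\sst/B_F]$ is a
$G/B$-bundle over $\cX_F$. So it is proper of dimension $d$, and it has a proper
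coarse space $Y_F$. For a proper action, with stabilizers reduced or not,
\cite[theorem 3]{eg} gives $D_F\otimes\Q\cong A_0(Y_F)\otimes\Q$. Any two points of
$Y_F$ are joined by a rational curve, coming from a line in $V_F$. Hence
$D_F\otimes\Q\cong\Q$. The map $D_K\to D_{\bar K}$ is surjective and has torsion
kernel, so $D_K$ has rank one too.

\smallskip\noindent{\sl Step 2: degrees in characteristic zero.}
The degree of zero-cycles on the Deligne--Mumford stack $\cY_{\bar K}$ gives an
isomorphism $\deg:D_K\otimes\Q\to\Q$. An orbit with a stabilizer of order $s$ has
degree $1/s$. The $N$-th power of any line bundle on $\cY_{\bar K}$ descends to
$Y_{\bar K}$, where intersection numbers of line bundles are integers. Moreover,
the order of the generic stabilizer divides $N$. Therefore
\begin{equation}\label{eq:int}
\deg(\eta_1\cdots\eta_d)\in\Z[1/N]
\qquad\text{for all characters }\eta_1,\dots,\eta_d\text{ of }T.
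\end{equation}

\smallskip\noindent{\sl Step 3: specialization.}
The groups $D_F$ are ordinary Chow groups of the fibres of
$V_R^\sst\times^T(\mathbb A^m\setminus0)^{\dim T}$, for $m\gg0$. So there is a
specialization map ${\rm sp}:D_K\to D_k$, which commutes with Chern classes and
proper push-forward \cite[section 20.3]{fu}. It is compatible with the
surjections from $S^d$, and so it is surjective. By step 1 it is an isomorphism
after tensoring with $\Q$. Hence there is a homomorphism $\deg:D_k\to\Q$ with
$\deg\circ\,{\rm sp}=\deg$. By \eqref{eq:int}, {\em all} its values lie in
$\Z[1/N]$.

Now lift $x$ to $\tilde x\in V^\sst(R)$. By lemma \ref{lm:proper} the action over
$R$ is proper, so the orbit map $o:B_R\to V_R^\sst$, $b\mapsto b\tilde x$, is
finite. It is equivariant for left multiplication by $T$. The class
$o_*[B_K]\in D_K$ has degree $1$. The map $B_k\to B_kx=B_k/B_x$ is finite and flat
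of degree $|B_x|$, so that
$$
{\rm sp}\bigl(o_*[B_K]\bigr)=o_*[B_k]=|B_x|\cdot[B_kx].
$$
Taking degrees gives $1=|B_x|\cdot\deg[B_kx]$, with $\deg[B_kx]\in\Z[1/N]$.
\end{proof}

\begin{theorem}\label{thm:red}
Let $k$ be any algebraically closed field. A prime $\ell$ divides the order of the
stabilizer group scheme of some point of $V_k^\sst$ if and only if $\ell$ divides
$N$. If $N=1$, then $X_\Z$ is smooth and projective over $\Z$, and
$V_\Z^\sst\to X_\Z$ is a $G_\Z$-torsor.
\end{theorem}

\begin{proof}
Suppose that $\ell$ divides $|G_x|$. We claim that $G_x$ has a subgroup scheme of
order $\ell$ contained in a Borel subgroup. If $\ell$ divides $|G_x(k)|$, take an
element of order $\ell$; every element of $G(k)$ lies in a Borel subgroup.
Otherwise $\ell=p$ and ${\rm Lie}\,G_x\neq0$. This restricted Lie algebra contains
a line stable under the $p$-th power map, which is the Lie algebra of a subgroup
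$\mu_p$ or $\alpha_p$ of $G_x$. Every element of ${\rm Lie}\,G_k$ lies in the Lie
algebra of a Borel subgroup \cite[14.25]{bor}, and a subgroup of height one is
contained in any subgroup whose Lie algebra contains its own. This proves the
claim. After moving $x$ in its orbit, $\ell$ divides $|B_x|$, and proposition
\ref{prop:deg} shows that $\ell\mid N$.

Conversely, let $\ell\mid N$. Some point of $\cX_\Z(\bar K)$ has an automorphism
of order $\ell$. By properness, the point extends to the ring of integers $R'$ of
a finite extension of $K$, over which we may assume the automorphism to be defined.
The automorphism group scheme of the extended point is finite over $R'$. The
closure in it of the cyclic subgroup is finite and flat of order $\ell$, and its
special fibre is a subgroup of a stabilizer in $V_k^\sst$.

If $N=1$, all geometric points of $\cX_\Z$ have trivial automorphism group
schemes. So $\cX_\Z$ is an algebraic space, and it coincides with its coarse space
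$X_\Z$.
\end{proof}


\section{The Chow ring and the cohomology ring of the quotients}\label{sct:chow}

Put $\Lambda=\Z[1/N]$, and denote tensoring with $\Lambda$ by a subscript. Let
$J\subset S$ be the ideal generated by the classes
$$
[E(\lambda)]_T=\prod_{\langle\beta,\lambda\rangle<0}\beta,
\qquad\langle\chi,\lambda\rangle<0,
$$
where $\beta$ runs over the weights of $V$, counted with multiplicity.

For a parabolic subgroup $P\supset B$ and a $P$-scheme $M$, the $P/B$-bundle
$[M/B]\to[M/P]$ gives maps $\pi_P^*$ and $\pi_{P*}$ between the equivariant Chow
groups. Recall that $\pi_G^*\pi_{G*}=\pm\wp$ on $A_B^*({\rm pt})=S$
\cite[lemma 4.1]{ha}.

\begin{lemma}\label{lm:push}
The map $\pi_{P*}:A^B_*(M)_\Lambda\to A^P_*(M)_\Lambda$ is surjective. The map
$\pi_G^*$ identifies $A_G^*({\rm pt})_\Lambda$ with $\wp(S_\Lambda)=S_\Lambda^W$.
\end{lemma}

\begin{proof}
Choose $a\in S^\nu$ with $\wp(a)=t(G)$; by corollary \ref{cor:tors}, this is a
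unit of $\Lambda$. Write $\wp=\wp_P\circ\partial$, where $\wp_P$ is the top
Demazure operator of the Levi subgroup of $P$, and $\partial$ is a product of
simple Demazure operators. Then $\pi_{P*}(\partial a)=\pm t(G)$, and the projection
formula gives $\pi_{P*}(\partial a\cdot\pi_P^*\alpha)=\pm t(G)\,\alpha$. So over
$\Lambda$ the map $\pi_{P*}$ is onto and $\pi_P^*$ is injective. Finally,
$\wp(au)=t(G)u$ for every $u\in S_\Lambda^W$.
\end{proof}

\begin{theorem}\label{thm:chow}
There are ring isomorphisms
$$
S_\Lambda^W\big/\wp(J_\Lambda)\;\cong\;A^*(\cX)_\Lambda\;\cong\;H^*(X,\Lambda),
$$
the second being the cycle map. This ring is a free $\Lambda$-module of finite
rank, on which the intersection pairing is perfect.
\end{theorem}

\begin{proof}
The restriction $S_\Lambda^W=A_G^*(V)_\Lambda\to A^*(\cX)_\Lambda$ is surjective,
and its kernel $I$ is the image of $A_*^G(V^\us)_\Lambda$. Each class
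$[E(\lambda)]_T$ generating $J$ vanishes on $V^\sst$, and $\pi_{G*}$ commutes with
restriction to $V^\sst$. Hence $\wp(J_\Lambda)\subset I$.

For the other inclusion, use the proper maps
$G\times^{P(\lambda_i)}E(\lambda_i)\to V^\us$ of lemma \ref{lm:hm}(ii). They are
jointly bijective on open subsets of their sources, and the characteristic is
zero. So every subvariety of $V^\us$, or of a mixed space $V^\us\times^GU$, is the
birational image of a subvariety of one of the sources. It follows that
$A_*^G(V^\us)$ is generated by the images of the groups
$A_*^{P(\lambda_i)}(E(\lambda_i))$. By lemma \ref{lm:push} we may replace these,
over $\Lambda$, by $A_*^B(E(\lambda_i))$. The image of the latter group in
$S_\Lambda^W$ is $\wp(S_\Lambda\cdot[E(\lambda_i)]_T)$. Thus $I=\wp(J_\Lambda)$.

Next, $A^*(\cX\times\cX)_\Lambda$ is a quotient of
$A^*_{G\times G}({\rm pt})_\Lambda=(\wp\otimes\wp)(S_\Lambda\otimes S_\Lambda)$.
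So the class of the diagonal $\Delta:\cX\to\cX\times\cX$ can be written
\begin{equation}\label{eq:diag}
\Delta_*1=\sum_ia_i\times b_i,\qquad a_i,b_i\in A^*(\cX)_\Lambda .
\end{equation}
Fix a prime $\ell\nmid N$ and take $f:Z\to\cX$ as in lemma \ref{lm:cover}. The
pull-back of $\Delta_*1$ to $\cX\times Z$ is the class of the graph of $f$. Let
$\alpha$ be a class in the Chow ring or in the cohomology of $\cX$, with
coefficients in $\Z_{(\ell)}$. Multiplying by $f^*\alpha$ and pushing forward to
$\cX$, we obtain
\begin{equation}\label{eq:dual}
\alpha=\frac1\delta f_*f^*\alpha=\sum_i\langle b_i,\alpha\rangle\,a_i,
\qquad
\langle b,\alpha\rangle=\frac1\delta\int_Zf^*(b\alpha)\in\Z_{(\ell)}.
\end{equation}
Here $\langle\,,\rangle$ is the intersection pairing of $\cX$. The identity
\eqref{eq:dual} shows that both rings are torsion-free and are spanned by the
$a_i$; in particular the cycle map is onto. The cycle map is injective, since the
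numbers $\langle b_i,\alpha\rangle$ depend only on the cohomology class of
$\alpha$. The same identity shows that the pairing is non-degenerate modulo
$\ell$. All this holds for every $\ell\nmid N$, and hence over $\Lambda$. Finally
$H^*(\cX,\Lambda)=H^*(X,\Lambda)$, because the orders of the stabilizers are units
in $\Lambda$.
\end{proof}

\begin{remark}
For the stack $\cX$, no smaller set of primes can be inverted. If $\ell\mid N$,
there is a representable map $B\mu_\ell\to\cX$. Some Chern class of a faithful
representation of $G$ restricts to a non-nilpotent element of $A^*(B\mu_\ell)$ of
positive degree. So $A^*(\cX)$ has $\ell$-torsion in arbitrarily high degrees.
\end{remark}


\section{Free actions}\label{sct:free}

\begin{theorem}\label{thm:free}
Assume that $G$ acts freely on $V^\sst$, and let $V_\Z$ be any lattice as in
section \ref{sct:red}. Then the derived group of $G$ is a product of groups
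$\SL_m$ and $\Sp_{2m}$, and $X_\Z$ is smooth and projective over $\Z$. For every
field $k$ the following hold:

\noindent{\rm (i)} $X_k$ is stably rational;

\noindent{\rm (ii)} the integral Chow motive of $X_k$ is a sum of Tate motives,
and $A^*(X_k)\cong S^W/\wp(J)\cong H^*(X,\Z)$;

\noindent{\rm (iii)} $A^*(X_k)$ is generated by Chern classes of bundles induced
by representations of $G$;

\noindent{\rm (iv)} $H^j(X_k,\Omega^i)=0$ for $i\neq j$; in particular
$H^j(X_k,\cO)=0$ for $j>0$.
\end{theorem}

\begin{proof}
The first two assertions are corollary \ref{cor:tors} and theorem \ref{thm:red}.

(i) Since $G_k$ is special, the torsor $V_k^\sst\to X_k$ is generically trivial.
So $X_k\times G_k$ is birational to $V_k$, and the split group $G_k$ is rational.

(ii) As $t(G)=1$, lemma \ref{lm:push} holds integrally, and its proof works over
$k$. Hence $S^W\to A^*(X_k)$ is onto, and the diagonal of $X_k$ decomposes as in
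\eqref{eq:diag}. The identity \eqref{eq:dual}, with $Z=X_k$, shows that $A^*(X_k)$
is free and that its intersection pairing is perfect. We may thus take the $a_i$
to be a homogeneous basis, and the $b_i$ are then the dual basis. The projectors
$a_i\times b_i$ split the motive into Tate motives.

The kernel of $S^W\to A^*(X_k)$ is the radical of the form
$(u,v)\mapsto\int_{X_k}uv$. Let $Y_\Z=V_\Z^\sst/B_\Z$, which is smooth and proper
over $\Z$, and choose $a\in S$ with $\wp(a)=1$. Then
$\int_{X_k}uv=\pm\int_{Y_k}auv$ is an intersection number of line bundles on
$Y_\Z$, so it does not depend on $k$. The kernel is therefore the same as over
$\C$, where theorem \ref{thm:chow} applies.

(iii) Let $S'$ be the analogue of $S$ for the derived group $G'$. The restriction
$S\to S'$ is onto, and its kernel is generated by the characters $\chi_j$ of $G$.
The standard representation of each factor of $G'$ extends to $G$, since its
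highest weight extends to $T$. The Chern classes of these representations
generate $(S')^W$. If $u\in S^W$ restricts to zero, write $u=\sum\chi_ju_j$. Then
$u=\wp(au)=\sum\chi_j\wp(au_j)$ lies in the ideal of $S^W$ generated by the
$\chi_j$. By induction on the degree, $S^W$ is generated by Chern classes.

(iv) We may assume $k$ algebraically closed. Correspondences act on the Hodge
cohomology of smooth projective varieties in any characteristic \cite{cr}. The
decomposition of the diagonal then shows that $\bigoplus H^j(X_k,\Omega^i)$ is
spanned by the cycle classes of the $a_i$.
\end{proof}

The list of simple factors in the theorem cannot be shortened. The groups $\SL_m$
occur for the Grassmannians, and the next proposition deals with the others.

\begin{proposition}
For every $m\geq1$ there is a triple $(G,V,\chi)$ with $N=1$, such that $\Sp_{2m}$
is a normal subgroup of $G$.
\end{proposition}

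\begin{proof}
Let $H=\Sp(U)$, with $\dim U=2m$, act on $M={\rm Fl}(U)\times\PP(U)\times\PP(U)$.
As in remark \ref{rmk:so}, $M$ is the free quotient of an open subset of an affine
space $V$, with complement of codimension at least two, by a product $H_1$ of
general linear groups. It is enough to find a polarization of $M$ for which
$M^\sst$ is non-empty and all its points have stabilizer $\{\pm1\}$ in $H$. Indeed,
$G=(H\times H_1)/\mu_2$, with $\mu_2$ embedded by $-1$ in every factor, then acts
freely on the semi-stable locus for the square of this polarization.

For a flag $F_\bullet$, give the bundle $(\det F_j)^{-1}$ weight $10$ for $j$ odd
and weight $c\gg0$ for $j$ even. Give the two projective spaces the weights
$w_1=5$ and $w_2=10m-4$. The $H$-semi-stable locus of the variety of even flags is
the open orbit $H/\SL_2^m$, where the Pfaffians of the $F_{2i}$ do not vanish. For
$c\gg0$, the locus $M^\sst$ lies over it \cite[theorem 2.1]{re}. The fibre over a
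point of this orbit is $\Phi=\prod_i\PP(U_i)\times\PP(U)^2$, where
$U=\bigoplus U_i$ is an orthogonal sum of planes. Invariant sections on $\Phi$
extend to $M$ after multiplication by Pfaffians. So it suffices to study the
action of $\SL_2^m$ on $\Phi$.

There is a triangle with sides $10$, $w_1/m$ and $w_2/m$. Placing it in each
factor gives a zero of the moment map, so $\Phi^\sst\neq\emptyset$.

Let $(l_1,\dots,l_m,[x_1],[x_2])\in\Phi^\sst$. Choose bases $e_i,f_i$ of $U_i$
with $e_i\in l_i$, and write $x_j=\sum_i(v_{ij}e_i+u_{ij}f_i)$. Semi-stability
for the diagonal torus provides real numbers $p_{ij},q_{ij}\geq0$, which vanish
when $u_{ij}$, respectively $v_{ij}$, vanishes, and satisfy
$$
\sum_i(p_{ij}+q_{ij})=w_j,\qquad\sum_j(p_{ij}-q_{ij})=10.
$$
These equations give $\sum q_{ij}=1/2$, $p_{i2}\geq5$ for all $i$, and
$\sum_ip_{i1}\geq9/2$. So, for every such choice of bases, all the $u_{i2}$ are
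non-zero, some $u_{i1}$ is non-zero, and some $v_{ij}$ is non-zero.

Let $h$ stabilize the point, with $he_i=t_ie_i$. The coordinates $u_{ij}$ show that
all the $t_i$ have the same value $t$, and that $hx_j=t^{-1}x_j$. If
$t\neq\pm1$, we may choose the $f_i$ to be eigenvectors of $h$, and $v_{ij}\neq0$
then forces $t=t^{-1}$, a contradiction. So $t=\pm1$, and $th$ is unipotent and
fixes $x_2$. As all the $u_{i2}$ are non-zero, $th=1$.
\end{proof}


\section{The cohomology of line bundles in small characteristic}

Halic proved that nef line bundles on the quotients have no higher cohomology in
characteristic zero and in large characteristic, provided that $V^\us$ has
codimension at least two \cite[section 7]{ha}. For free actions, theorem
\ref{thm:free} removes the restriction on the characteristic in the case of the
structure sheaf. For general nef bundles it cannot be removed, as the following
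variant of the classical Frobenius examples shows.

\begin{proposition}
For every prime $p\geq5$ there is a free quotient $X_\Z$ of relative dimension
$p+2$, with unstable locus of codimension two, and an ample line bundle $L$ on it,
such that $H^1(X_{\mathbb F_p},L)\neq0$.
\end{proposition}

\begin{proof}
Let $\Gamma^p$ denote the $p$-th divided power. Take $G=\GL_2\times G_m$ and
$V_\Z=\Hom(\Z^3,\Z^2)\oplus(\Gamma^p\Z^2)^\vee$, with $G_m$ scaling the second
summand, and let $\chi(g,t)=t\det g$. A pair $(\phi,\xi)$ is semi-stable if and
only if $\phi$ is onto and $\xi\neq0$. So $X_\Z={\rm Proj}\,\Sym(\Gamma^pQ)$, where
$Q$ is the universal quotient bundle of rank two on $\PP^2$. Since $\Gamma^pQ$ is
globally generated, $L=\cO(1)\otimes\cO_{\PP^2}(1)$ is ample.

In characteristic $p$, with $F$ the Frobenius map, there are exact sequences
$$
0\to\Sym^{p-2}Q\,(2)\to\Gamma^pQ\,(1)\to F^*Q\,(1)\to0,\qquad
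0\to\cO(1-p)\to\cO(1)^{\oplus3}\to F^*Q\,(1)\to0.
$$
The bundle $\Sym^{p-2}Q\,(2)$ is the cokernel of an injection from a sum of copies
of $\cO(1)$ to a sum of copies of $\cO(2)$, so it has no higher cohomology.
Therefore
$$
H^1(X_{\mathbb F_p},L)=H^1\bigl(\PP^2,\Gamma^pQ\,(1)\bigr)
=H^1\bigl(\PP^2,F^*Q\,(1)\bigr)=H^2\bigl(\PP^2,\cO(1-p)\bigr)\neq0.\qedhere
$$
\end{proof}

\end{document}
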